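\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Flatness of asymptotically Euclidean metrics]{A short proof that asymptotically Euclidean metrics\\ without conjugate points are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Guillarmou, Mazzucchelli and Tzou that an asymptotically Euclidean metric on $\R^n$ without conjugate points is flat.
\end{abstract}

\maketitle

\section{Introduction}

Flat metrics are often the only ones without conjugate points in their class. This is the case on the torus, by the theorems of Hopf \cite{Hopf} in dimension $2$ and Burago--Ivanov \cite{BI} in general. It is also the case among the metrics on $\R^n$ that are Euclidean outside a compact set, by Green--Gulliver \cite{GG} for $n=2$ and Croke \cite{Croke91} for all $n$. Guillarmou--Mazzucchelli--Tzou \cite{GMT} extended the latter result to perturbations that merely decay at infinity. The purpose of this paper is to give a short, self-contained proof of their theorem.

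Let $g_0$ be the Euclidean metric on $\R^n$. We take $n\geq2$, the case $n=1$ being trivial. Following \cite{GMT}, given an integer $m\geq 2$, we call a smooth Riemannian metric $g$ on $\R^n$ \emph{asymptotically Euclidean to order $m$} when there are functions $a_{ij}=a_{ji}\in C^\infty([0,1]\times\mathbb{S}^{n-1})$ such that, for large $|x|$,
\begin{equation}\label{e:AE}
g=g_0+|x|^{-m}\sum_{i,j=1}^n a_{ij}\Big(\frac1{|x|},\frac{x}{|x|}\Big)\,dx_i\,dx_j.
\end{equation}

\begin{theorem}\label{t:main}
Suppose that $g$ has no conjugate points and is asymptotically Euclidean to order $m$, where either $m>2$, or $m=2$ and $n\geq3$. Then $\psi^*g=g_0$ for some diffeomorphism $\psi$ of $\R^n$.
\end{theorem}

The case $m>2$ is the main theorem of \cite{GMT}. The case $m=2$, $n\geq3$ is not covered there, and costs nothing extra here. The remaining case $m=n=2$, which we do not discuss, is treated by Hopf's method in \cite[Section~3]{GMT}.

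Our argument has three steps.

\vspace{5pt}

\noindent\emph{Step 1}. Every geodesic is minimizing. A single application of the triangle inequality then shows that geodesics suffer no time delay with respect to straight lines, and that $|x-y|\leq d_g(x,y)+\mc{O}(R^{1-m})$ when $|x|=|y|=R$.

\vspace{5pt}

\noindent\emph{Step 2}. Hence there is a map $F_R:\R^n\to\R^n$ whose components are $1$-Lipschitz for $g$, and which is close to the identity on the sphere of radius $R$. Let $\theta(w)\in\mathbb{S}^{n-1}$ be the direction at infinity of the geodesic tangent to a unit vector $w$. Expanding the square and applying Santal\'o's formula, we find
\[
\int_{SB_R}|dF_R(w)-\theta(w)|^2\,d\mu(w)=\mc{O}(R^{n-m}),
\]
where $SB_R$ is the unit tangent bundle of the ball of radius $R$. If $m>n$, a subsequence of the maps $F_R-F_R(0)$ converges to an isometry.

\vspace{5pt}

\noindent\emph{Step 3}. Suppose that $n\geq 3$. Since there is no time delay, the leading term of $g-g_0$ integrates to zero along all lines missing the origin. The injectivity of the Radon transform, on planes missing the origin, shows that its linearized curvature vanishes. An explicit change of coordinates then raises the order from $m$ to $m+1$, and after finitely many such changes Step~2 applies.

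\vspace{5pt}

The plan of treating fast decay first, and of reducing to it by means of the geodesics that stay near infinity, comes from \cite{GMT}, where the reduction draws on Joshi--S\'a Barreto \cite{JSB}. Both halves are done differently here. In the first, the square above replaces the smooth conjugacy of the geodesic flows, the volume comparison and the Jacobi tensor estimates of \cite{GMT}. In the second, a computation in the plane replaces the normal form at infinity, the linearized scattering map and the tensor tomography on the sphere. We use no result of \cite{GMT}.

Several of the ideas have other sources. Comparing a geodesic with detours through the far region, as in Step~1, goes back to Croke \cite[Section~6]{Croke91} and is also used in \cite[Section~4]{GMT}. The components of $F_R$ are the distance-like coordinates behind Besicovitch's inequality and the boundary rigidity of Euclidean domains \cite{Besicovitch,Gromov}, in the form used by Ivanov \cite[Section~3]{Ivanov}. Playing a bound on the trace of such a map against its growth along geodesics is an idea of Burago--Ivanov \cite{BI}. The link between the ray transform and the linearized curvature, or Saint-Venant operator, is classical for rapidly decaying tensors \cite[Chapter~2]{Sharafutdinov}.

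We end with some related results. Ivanov \cite{Ivanov} proved that a manifold whose boundary distance function is $C^1$-close to that of a fixed strictly convex Euclidean domain is Gromov--Hausdorff close to that domain. Step~2 is in the same spirit, but it lets the domain grow and compares no volumes. For manifolds without conjugate points, flatness also follows from exactly Euclidean volume growth, on universal covers of closed manifolds by Croke \cite{Croke92} and on complete planes by Bangert--Emmerich \cite{BE}.

\section{Geometric background}\label{s:background}

\subsection{Decaying perturbations}
We write $u\cdot v$ and $|v|$ for the Euclidean scalar product and norm, $B_R=\{|x|\leq R\}$ for the closed Euclidean ball, $d$ for the distance of $g$, and $h=g-g_0$. In Sections~\ref{s:background}--\ref{s:fast} we assume only that $g$ is a smooth metric without conjugate points and that, for some real number $m>1$,
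\begin{equation}\label{e:decay}
|h_{ij}(x)|\leq C(1+|x|)^{-m},\qquad |\pl_{x_l}h_{ij}(x)|\leq C(1+|x|)^{-m-1}.
\end{equation}
These bounds follow from \eqref{e:AE}. The letter $C$ stands for positive constants that depend only on $g$ and $m$. A \emph{geodesic} is always a unit-speed geodesic of $g$, and $\dot\gamma,\ddot\gamma$ are its ordinary derivatives as a curve in $\R^n$.

By \eqref{e:decay}, there is $\Lambda\geq1$ such that $\Lambda^{-1}|v|\leq|v|_g\leq\Lambda|v|$ for all tangent vectors, so $g$ is complete. On a complete simply connected manifold without conjugate points all exponential maps are diffeomorphisms (Cartan--Hadamard). Thus every geodesic satisfies
\begin{equation}\label{e:min}
d(\gamma(s),\gamma(t))=|t-s|,\qquad\forall s,t\in\R,
\end{equation}
and in particular $|\gamma(t)|\to\infty$ as $t\to\pm\infty$. This is our only use of the absence of conjugate points.

The geodesic equation and \eqref{e:decay} give
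\begin{equation}\label{e:acc}
|\ddot\gamma|\leq C(1+|\gamma|)^{-m-1}.
\end{equation}
Hence there is $R_0\geq 1$ such that $\tfrac12\frac{d^2}{dt^2}|\gamma|^2=|\dot\gamma|^2+\gamma\cdot\ddot\gamma>0$ whenever $|\gamma|\geq R_0$. It follows that
\begin{equation}\label{e:convex}
|\gamma(0)|\geq R_0,\quad \gamma(0)\cdot\dot\gamma(0)\geq0\qquad\Longrightarrow\qquad |\gamma|\text{ is strictly increasing on }[0,\infty).
\end{equation}
So, for $R\geq R_0$, the ball $B_R$ is strictly convex, and a geodesic that leaves it never returns.

\begin{lemma}\label{l:segment}
If $R\geq0$ and the straight segment $[x,y]$ lies in $\{z\ |\ |z|\geq R\}$, then
\[d(x,y)\leq|x-y|+C(1+R)^{1-m}.\]
\end{lemma}

\begin{proof}
Parametrize the segment as $z(t)$ by Euclidean arclength, with $z(0)$ its closest point to the origin. Then $|z(t)|^2\geq R^2+t^2$, so $|\dot z(t)|_g\leq1+C(1+R+|t|)^{-m}$. Now integrate in $t$.
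\end{proof}

\subsection{Asymptotic direction and time delay}

\begin{lemma}\label{l:ray}
Let $\gamma$ be a geodesic with $|\gamma(t)|\geq|\gamma(0)|=R$ for all $t\geq0$. Then there is a vector $v\in\mathbb{S}^{n-1}$ such that, for all $t\geq0$,
\[
R+t\leq C|\gamma(t)|,\qquad |\dot\gamma(t)-v|\leq C(1+R+t)^{-m}.
\]
In particular $\int_0^\infty|\dot\gamma-v|\,dt\leq C(1+R)^{1-m}$, and $\gamma(t)-tv$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:min} we have $t\leq\Lambda|\gamma(t)-\gamma(0)|\leq2\Lambda|\gamma(t)|$, which gives the first inequality. Then \eqref{e:acc} yields $|\ddot\gamma(t)|\leq C(1+R+t)^{-m-1}$. So $\dot\gamma$ has a limit $v$, and the second inequality follows by integration. Finally $|v|=1$, because $|\dot\gamma|_g=1$ and $h$ tends to zero at infinity.
\end{proof}

Cut an arbitrary geodesic $\gamma$ at a closest point to the origin, and apply Lemma~\ref{l:ray} to both halves. We obtain $a_\pm\in\R^n$ and $v_\pm\in\mathbb{S}^{n-1}$ with
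\begin{equation}\label{e:asymptote}
\gamma(t)=a_\pm+tv_\pm+o(1)\qquad\text{as }t\to\pm\infty.
\end{equation}
By \eqref{e:min} and Lemma~\ref{l:segment} with $R=0$,
\[2T=d(\gamma(-T),\gamma(T))\leq T|v_++v_-|+\mc{O}(1)\qquad\text{as }T\to\infty,\]
which forces $v_+=v_-$. We call this common vector the \emph{direction} $\theta=\theta(\gamma)$ of $\gamma$. The \emph{time delay} of $\gamma$ is
\begin{equation}\label{e:delay}
\tau(\gamma):=\int_{\R}(1-\theta\cdot\dot\gamma)\,dt=\theta\cdot(a_--a_+).
\end{equation}
The integral converges absolutely, since $|1-\theta\cdot\dot\gamma|\leq|\dot\gamma-\theta|$.

Geodesics that stay far from the origin are almost straight, in the following sense.

\begin{lemma}\label{l:far}
Fix $v\in\mathbb{S}^{n-1}$ and $z\neq0$ with $z\cdot v=0$. Let $\gamma_\la$ be the geodesic with $\gamma_\la(0)=\la z$ and $\dot\gamma_\la(0)=v/|v|_g$. If $\la|z|\geq R_0$, then for all $t\in\R$
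\begin{equation}\label{e:far}
\la|z|+|t|\leq C|\gamma_\la(t)|,\qquad|\dot\gamma_\la(t)-\theta(\gamma_\la)|\leq C(\la|z|+|t|)^{-m}.
\end{equation}
As $\la\to\infty$, we have $\theta(\gamma_\la)\to v$, $\tau(\gamma_\la)\to0$, and $\dot\gamma_\la\to v$ uniformly on $\R$.
\end{lemma}

\begin{proof}
By \eqref{e:convex}, Lemma~\ref{l:ray} applies to both halves of $\gamma_\la$ with $R=\la|z|$. This gives \eqref{e:far}. The limits follow from \eqref{e:far} and from $\dot\gamma_\la(0)\to v$.
\end{proof}

\section{Determination of the time delay}\label{s:delay}

Here is the result of Step~1.

\begin{proposition}\label{p:delay}
\leavevmode
\begin{itemize}
\item[(i)] If $R\geq1$ and $x,y\in\pl B_R$, then $|x-y|\leq d(x,y)+CR^{1-m}$.
\item[(ii)] Every geodesic $\gamma$ has $\tau(\gamma)=0$.
\end{itemize}
\end{proposition}

Both assertions come from one inequality, which says that a geodesic cannot be shortened by a detour through two given points.

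\begin{lemma}\label{l:detour}
Let $\gamma$ be a geodesic with direction $\theta$, and let $R>0$. If the half-lines $x-[0,\infty)\theta$ and $y+[0,\infty)\theta$ are disjoint from $B_R$, then
\[\tau(\gamma)+\theta\cdot(y-x)\leq d(x,y)+CR^{1-m}.\]
\end{lemma}

\begin{proof}
The directions of the segments $[\gamma(-T),x]$ and $[y,\gamma(T)]$ tend to $\theta$ as $T\to\infty$. As $B_R$ is compact, these segments miss it for large $T$. By \eqref{e:min}, the triangle inequality and Lemma~\ref{l:segment},
\[2T\leq|x-\gamma(-T)|+d(x,y)+|\gamma(T)-y|+CR^{1-m}.\]
On the other hand, \eqref{e:asymptote} gives
\[|x-\gamma(-T)|=T+\theta\cdot(x-a_-)+o(1),\qquad|\gamma(T)-y|=T+\theta\cdot(a_+-y)+o(1).\]
Substitute these expressions, let $T\to\infty$, and use \eqref{e:delay}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:delay}]
(i) We may assume $x\neq y$. Put $v=(y-x)/|y-x|$, and let $\gamma_\la$ be as in Lemma~\ref{l:far}, for any $z\neq0$ orthogonal to $v$. Since $x\cdot v\leq0\leq y\cdot v$, the half-lines $x-[0,\infty)v$ and $y+[0,\infty)v$ miss $B_{R/2}$. For large $\la$ the same holds with $\theta(\gamma_\la)$ in place of $v$. Apply Lemma~\ref{l:detour} to $\gamma_\la$ and $B_{R/2}$, and let $\la\to\infty$. The left-hand side tends to $v\cdot(y-x)=|x-y|$.

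(ii) Apply Lemma~\ref{l:detour} with $x=y$ orthogonal to $\theta$ and of norm $2R$. Letting $R\to\infty$, we get $\tau(\gamma)\leq0$. Conversely, for large $R$, let $x=\gamma(s_R)$ and $y=\gamma(t_R)$ be the points where $\gamma$ enters and leaves $B_R$. By \eqref{e:min} and (i),
\[\int_{s_R}^{t_R}(1-\theta\cdot\dot\gamma)\,dt=d(x,y)-\theta\cdot(y-x)\geq-CR^{1-m}.\]
Letting $R\to\infty$, we get $\tau(\gamma)\geq0$.
\end{proof}

\section{Rigidity under fast decay}\label{s:fast}

When the order exceeds the dimension, no asymptotic expansion is needed.

\begin{proposition}\label{p:fast}
If $g$ has no conjugate points and satisfies \eqref{e:decay} for some real number $m>n$, then $\psi^*g=g_0$ for some diffeomorphism $\psi$ of $\R^n$.
\end{proposition}

Let $S\R^n$ be the unit tangent bundle of $g$, and $SB_R$ its restriction to $B_R$. Let $\varphi_t$ be the geodesic flow and $\mu$ the Liouville measure, which is invariant under $\varphi_t$. For $w\in S\R^n$, we denote by $\gamma_w$ the geodesic with initial velocity $w$, and we set $\theta(w)=\theta(\gamma_w)$. The function $\theta$ is invariant under $\varphi_t$, and it is Borel as a pointwise limit of continuous functions.

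For $R\geq R_0$, let $\pl_-SB_R$ be the set of inward pointing unit vectors along $\pl B_R$, and let $\ell(w)$ be the time at which $\gamma_w$ leaves $B_R$. As $B_R$ is strictly convex and traps no geodesic, Santal\'o's formula \cite[Chapter~19]{Santalo} holds: for every bounded Borel function $f$,
\begin{equation}\label{e:santalo}
\int_{SB_R}f\,d\mu=\int_{\pl_-SB_R}\int_0^{\ell(w)}f(\varphi_t(w))\,dt\,d\nu(w).
\end{equation}
Here $\nu$ is the product of the $g$-area of $\pl B_R$ and the measure on the unit spheres, weighted by the cosine of the angle between $w$ and the inner normal. Its total mass is at most $CR^{n-1}$.

We define $F_R=(F_R^1,\dots,F_R^n):\R^n\to\R^n$ by
\[F_R^i(x):=\min_{y\in\pl B_R}\big(y_i+d(x,y)\big).\]
Each $F^i_R$ is $1$-Lipschitz for $d$. If $x\in\pl B_R$, the choice $y=x$ gives $F_R^i(x)\leq x_i$, and Proposition~\ref{p:delay}(i) gives $F_R^i(x)\geq x_i-CR^{1-m}$. Thus
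\begin{equation}\label{e:boundary}
|F_R(x)-x|\leq CR^{1-m},\qquad\forall x\in\pl B_R.
\end{equation}
We set $XF_R(w)=\frac{d}{dt}\big|_{t=0}F_R(\gamma_w(t))$ where this derivative exists, and $XF_R(w)=0$ elsewhere. This is a bounded Borel function. Since $F_R\circ\gamma_w$ is Lipschitz, for all $w$ and $t$ we have
\begin{equation}\label{e:ftc}
F_R(\gamma_w(t))-F_R(\gamma_w(0))=\int_0^tXF_R(\varphi_s(w))\,ds.
\end{equation}

\begin{lemma}\label{l:square}
For all $R\geq R_0$,
\[\int_{SB_R}|XF_R-\theta|^2\,d\mu\leq CR^{n-m}.\]
\end{lemma}

\begin{proof}
Since $|\theta|=1$,
\begin{equation}\label{e:square}
|XF_R-\theta|^2=\big(|XF_R|^2-1\big)+2\big(1-\theta\cdot XF_R\big).
\end{equation}
We integrate the first term over the fibers, and the second one along geodesics.

By Rademacher's theorem, $F_R$ is differentiable at almost every point $x$. At such a point $XF_R(w)=dF_R(w)$, so the average of $|XF_R|^2$ over the unit sphere $S_x\R^n$ is $\frac1n\sum_i|dF^i_R|_g^2\leq1$. The first term of \eqref{e:square} therefore has non-positive integral over $SB_R$.

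Now let $w\in\pl_-SB_R$, $\gamma=\gamma_w$ and $\ell=\ell(w)$. By \eqref{e:ftc} and \eqref{e:boundary},
\[
\int_0^\ell(1-\theta\cdot XF_R)(\varphi_t(w))\,dt
=\ell-\theta\cdot\big(F_R(\gamma(\ell))-F_R(\gamma(0))\big)
\leq\int_0^\ell(1-\theta\cdot\dot\gamma)\,dt+CR^{1-m}.
\]
Since $\tau(\gamma)=0$, the last integral is at most $\int_{\R\setminus[0,\ell]}|\dot\gamma-\theta|\,dt$. This is at most $CR^{1-m}$ by Lemma~\ref{l:ray}, applied to the two rays of $\gamma$ outside $B_R$. By \eqref{e:santalo}, the integral over $SB_R$ of the second term of \eqref{e:square} is at most $CR^{1-m}R^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fast}]
The maps $F_R-F_R(0)$ are uniformly Lipschitz. Along some sequence $R\to\infty$ they converge locally uniformly to a continuous map $F:\R^n\to\R^n$. Fix $t>0$ and a compact set $K\subset S\R^n$, and put $K'=\bigcup_{0\leq s\leq t}\varphi_s(K)$. By \eqref{e:ftc} and the invariance of $\theta$ and $\mu$,
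\[
\int_K\big|F_R(\gamma_w(t))-F_R(\gamma_w(0))-t\theta(w)\big|\,d\mu(w)\leq t\int_{K'}|XF_R-\theta|\,d\mu.
\]
As $m>n$, the right-hand side tends to $0$ by Lemma~\ref{l:square} and the Cauchy--Schwarz inequality. Hence
\[|F(\gamma_w(t))-F(\gamma_w(0))|=t\]
for almost every $w$, and then for every $w$ by continuity. In view of \eqref{e:min}, this means that $|F(x)-F(y)|=d(x,y)$ for all $x,y\in\R^n$.

The image of $F$ is closed by completeness and open by invariance of domain, so $F$ is onto. By the Myers--Steenrod theorem \cite{MS}, a distance-preserving bijection between connected Riemannian manifolds is a smooth isometry. We take $\psi=F^{-1}$.
\end{proof}

\section{Determination of the leading term at infinity}\label{s:leading}

It remains to improve the decay. From now on we use the expansion \eqref{e:AE}.

\begin{proposition}\label{p:improve}
Let $n\geq3$, and let $g$ be asymptotically Euclidean to order $m\geq2$ and without conjugate points. Then there is a diffeomorphism $\phi$ of $\R^n$ such that $\phi^*g$ is asymptotically Euclidean to order $m+1$.
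\end{proposition}

The leading term of $h$ is the smooth symmetric tensor
\[k_x:=|x|^{-m}\sum_{i,j=1}^na_{ij}\Big(0,\frac x{|x|}\Big)\,dx_i\,dx_j,\qquad x\in\R^n\setminus\{0\}.\]
Its coefficients are homogeneous of degree $-m$, and $h=k+\mc{O}(|x|^{-m-1})$ at infinity.

\begin{lemma}\label{l:xray}
For every line $z+\R v$ that misses the origin, $\int_\R k_{z+sv}(v,v)\,ds=0$.
\end{lemma}

\begin{proof}
Along any geodesic we have $|\dot\gamma|^2+h(\dot\gamma,\dot\gamma)=1$, and so
\[h(\dot\gamma,\dot\gamma)+|\dot\gamma-\theta|^2=2(1-\theta\cdot\dot\gamma).\]
By Proposition~\ref{p:delay}(ii), the right-hand side has integral zero. We may assume that $|v|=1$ and $z\cdot v=0$. For the geodesics $\gamma_\la$ of Lemma~\ref{l:far}, we find
\[\int_\R h(\dot\gamma_\la,\dot\gamma_\la)\,dt=-\int_\R|\dot\gamma_\la-\theta(\gamma_\la)|^2\,dt=\mc{O}(\la^{1-2m}).\]
After the substitution $t=\la s$, this reads
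\[\int_\R\la^m\,h_{\gamma_\la(\la s)}\big(\dot\gamma_\la(\la s),\dot\gamma_\la(\la s)\big)\,ds=\mc{O}(\la^{-m}).\]
Since $\dot\gamma_\la\to v$ uniformly, we have $\la^{-1}\gamma_\la(\la s)\to z+sv$, so the integrand converges to $k_{z+sv}(v,v)$. By \eqref{e:far} it is bounded by $C(|z|+|s|)^{-m}$, and the lemma follows by dominated convergence.
\end{proof}

We denote by $\pl_v$ the derivative along a constant vector $v$, applied to tensors coefficient by coefficient.

\begin{lemma}\label{l:potential}
There is a smooth vector field $V$ on $\R^n\setminus\{0\}$, homogeneous of degree $1-m$, such that $k(v,v)+2\,v\cdot\pl_vV=0$ for all $v\in\R^n$.
\end{lemma}

\begin{proof}
For $u,v\in\R^n$, consider the following function on $\R^n\setminus\{0\}$, which is a constant multiple of the linearized curvature of $k$:
\begin{align*}
W_{u,v}&:=(\pl_u^2k)(v,v)-2(\pl_u\pl_vk)(u,v)+(\pl_v^2k)(u,u)\\
&\phantom{:}=\sum_{i,j,p,q}(u_iv_j-u_jv_i)(u_pv_q-u_qv_p)\,\pl_{x_i}\pl_{x_p}k_{jq}.
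\end{align*}
The second expression shows that it depends only on $u\wedge v$.

We claim that $W_{u,v}=0$. We may assume that $u\wedge v\neq0$. Let $P$ be an affine plane parallel to $u$ and $v$ that misses the origin, and let $z\in P$. The last two terms in the definition of $W_{u,v}$ are derivatives along $v$ of functions that vanish at infinity. Therefore, by Lemma~\ref{l:xray},
\[\int_\R W_{u,v}(z+sv)\,ds=\frac{d^2}{dr^2}\Big|_{r=0}\int_\R k_{z+ru+sv}(v,v)\,ds=0.\]
We can give $v$ any direction in $P$ without changing $u\wedge v$, so $W_{u,v}$ integrates to zero along every line of $P$. Its restriction to $P$ is continuous and $\mc{O}(|x|^{-m-2})$, hence integrable. The Fourier transform of this restriction vanishes at every frequency $\xi$, as one sees by integrating first along the lines orthogonal to $\xi$. Thus $W_{u,v}=0$ on $P$. Since $n\geq3$, such planes $P$ cover a dense set, and the claim follows.

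Define a vector field $U$ and a function $f$ by $U(x)\cdot v=k_x(x,v)$ and $f(x)=k_x(x,x)$. They are homogeneous of degrees $1-m$ and $2-m$. At a given point $x$, take $u=x$. Euler's identity for homogeneous functions and the Leibniz rule give
\begin{align*}
(\pl_u^2k)(v,v)&=m(m+1)\,k(v,v),\\
(\pl_u\pl_vk)(u,v)&=-(m+1)\,(\pl_vk)(x,v),\\
(\pl_v^2k)(u,u)&=\pl_v^2f-4(\pl_vk)(x,v)-2k(v,v),\\
(\pl_vk)(x,v)&=v\cdot\pl_vU-k(v,v).
\end{align*}
Consequently
\[0=W_{x,v}(x)=m(m-1)\,k(v,v)+2(m-1)\,v\cdot\pl_vU+\pl_v^2f.\]
The required vector field is
\[V:=\frac{U}{m}+\frac{\nabla f}{2m(m-1)},\]
where $\nabla$ is the Euclidean gradient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:improve}]
Let $\chi$ be a smooth function equal to $0$ on $B_1$ and to $1$ outside $B_2$, and set $\phi(x)=x+\chi(x/R)V(x)$. Then $\|d\phi-\Id\|=\mc{O}(R^{-m})$ uniformly on $\R^n$, so $\phi$ is a diffeomorphism of $\R^n$ once $R$ is fixed large enough. In the coordinates $\rho=1/|x|$, $y=x/|x|$, we have for small $\rho$
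\[\phi(x)=\rho^{-1}\big(y+\rho^mV(y)\big),\qquad d\phi(x)=\Id+\rho^m\,dV(y).\]
Hence $1/|\phi|$, $\phi/|\phi|$ and $d\phi$ are smooth functions of $(\rho,y)$ up to $\rho=0$, and so are the Cartesian coefficients of $\phi^*g$. Moreover, since $2m\geq m+1$, for $|v|=1$ we have
\[(\phi^*g)(v,v)=1+2\,v\cdot\pl_vV+k(v,v)+\mc{O}(\rho^{m+1})=1+\mc{O}(\rho^{m+1})\]
by Lemma~\ref{l:potential}. By Taylor's formula, the coefficients of $\phi^*g-g_0$ are $\rho^{m+1}$ times smooth functions of $(\rho,y)$. This is \eqref{e:AE} with $m+1$ in place of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $m>n$, Proposition~\ref{p:fast} applies directly. If $m\leq n$, the hypotheses force $n\geq3$. The absence of conjugate points is preserved by pull-backs, so we may apply Proposition~\ref{p:improve} $n+1-m$ times. We obtain a pull-back of $g$ that is asymptotically Euclidean to order $n+1$, and we conclude by Proposition~\ref{p:fast}.
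\end{proof}

\begin{thebibliography}{GMT19}

\bibitem[BE13]{BE}
V.~Bangert and P.~Emmerich, \emph{Area growth and rigidity of surfaces without conjugate points}, J. Differential Geom. \textbf{94} (2013), 367--385.

\bibitem[Bes52]{Besicovitch}
A.~S. Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

\bibitem[BI94]{BI}
D.~Burago and S.~Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. \textbf{4} (1994), 259--269.

\bibitem[Cro91]{Croke91}
C.~B. Croke, \emph{Rigidity and the distance between boundary points}, J. Differential Geom. \textbf{33} (1991), 445--464.

\bibitem[Cro92]{Croke92}
C.~B. Croke, \emph{Volumes of balls in manifolds without conjugate points}, Internat. J. Math. \textbf{3} (1992), 455--467.

\bibitem[GG85]{GG}
L.~Green and R.~Gulliver, \emph{Planes without conjugate points}, J. Differential Geom. \textbf{22} (1985), 43--47.

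\bibitem[GMT19]{GMT}
C.~Guillarmou, M.~Mazzucchelli, and L.~Tzou, \emph{Asymptotically Euclidean metrics without conjugate points are flat}, arXiv:1909.01488, 2019.

\bibitem[Gro83]{Gromov}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Hop48]{Hopf}
E.~Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 47--51.

\bibitem[Iva10]{Ivanov}
S.~Ivanov, \emph{On Gromov--Hausdorff stability in a boundary rigidity problem}, arXiv:1005.1052, 2010.

\bibitem[JSB99]{JSB}
M.~S. Joshi and A.~S\'a Barreto, \emph{Recovering asymptotics of metrics from fixed energy scattering data}, Invent. Math. \textbf{137} (1999), 127--143.

\bibitem[MS39]{MS}
S.~B. Myers and N.~E. Steenrod, \emph{The group of isometries of a Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem[San76]{Santalo}
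L.~A. Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.

\bibitem[Sha94]{Sharafutdinov}
V.~A. Sharafutdinov, \emph{Integral geometry of tensor fields}, VSP, Utrecht, 1994.

\end{thebibliography}

\end{document}
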